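\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,ignoreall]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\BC}{{\rm BC}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title[Graphs with few quadrilaterals and Berge 4-cycles]{On a Class of Graphs with few Quadrilaterals and its Application to Berge 4-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every sufficiently large $n$, the maximum number of triples on $n$ vertices
with no Berge $4$-cycle lies between $0.1942\,n^{3/2}$ and $0.279\,n^{3/2}$.
The previous constants were $1/(3\sqrt3)=0.1924\ldots$, from a construction of Bollob\'as and Gy\H{o}ri,
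and $1/(2+\sqrt2)=0.2928\ldots$, due to Salia and Tompkins.
In particular, the Bollob\'as--Gy\H{o}ri triple systems are not asymptotically extremal for this problem,
along any sequence of orders. Our hypergraphs are explicit. They come from an affine plane over $\gf_q$
in which the lines whose slope is a fourth power are treated differently from the others.
The construction also improves on the standard blow-up in uniformity five.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cH$ be an $r$-uniform hypergraph. A \textit{Berge $4$-cycle} in $\cH$ consists of four distinct vertices
$v_1,\dots,v_4$ and four distinct hyperedges $h_1,\dots,h_4$ such that
$$\{v_i,v_{i+1}\}\subseteq h_i\quad\mbox{for all } i\bmod 4.$$
The largest number of hyperedges in an $r$-uniform hypergraph on $n$ vertices without such a cycle
is denoted by $\ex_r(n,\BC_4)$. For graphs it is classical that this number is $(\frac12+o(1))n^{3/2}$.
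For triple systems the order of magnitude is again $n^{3/2}$, see \cite{gyori-lemons,furedi-ozkahya},
but the constant is not known. Related questions have been studied for hypergraphs of girth five
\cite{laz-ver}, for non-uniform hypergraphs \cite{gerbner-palmer} and for Berge copies of $K_{2,t}$ \cite{gmv}.

The best lower bound so far comes from a construction of Bollob\'as and Gy\H{o}ri \cite{bol-gyori}.
Take a projective plane, replace each line $\ell$ by two vertices $\ell',\ell''$,
and form the triple $\{P,\ell',\ell''\}$ for each point $P$ on $\ell$. This gives the following.

\bigskip

\begin{result}
  \label{oldlower}
  As $n\rightarrow\infty$,
  $$\ex_3(n,\BC_4)\ \ge\ \Big(\frac{1}{3\sqrt3}-o(1)\Big)n^{3/2}.$$
\end{result}

\bigskip

These triple systems were introduced in connection with the Berge $5$-cycle, and for that cycle
the constant $1/(3\sqrt3)$ has recently been shown to be correct \cite{pentagon}.
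In Sections 2 and 3 we answer the corresponding question for the $4$-cycle.

\medskip
  Is the bound in Result \ref{oldlower} asymptotically sharp?
\medskip

The answer is no. We prove (Corollary \ref{lower}) that
$$\liminf_{n\rightarrow\infty}\frac{\ex_3(n,\BC_4)}{n^{3/2}}\ \ge\ \frac{51}{41^{3/2}}=0.19426\ldots$$
Blow-ups of incidence graphs are also the standard examples in other small uniformities \cite{gerbner-palmer,gmv}.
For $r=5$ one doubles the points and triples the lines, which gives $(1+o(1))(n/5)^{3/2}$ hyperedges.
Our construction improves this by a constant factor as well.

In the other direction, the upper bound of F\"uredi and \"Ozkahya \cite{furedi-ozkahya} was lowered to
$(1/\sqrt{10}+o(1))n^{3/2}$ by Ergemlidze, Gy\H{o}ri, Methuku, Salia and Tompkins \cite{egmst}.
The current record is due to Salia and Tompkins \cite{salia-tompkins}.

\bigskip

\begin{result}
  \label{oldupper}
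  As $n\rightarrow\infty$,
  $$\ex_3(n,\BC_4)\ \le\ \Big(\frac{1}{2+\sqrt2}+o(1)\Big)n^{3/2}.$$
\end{result}

\bigskip

In Section 4 we replace this constant by $0.279$ (Theorem \ref{upper}).
The two new bounds do not meet, so the exact asymptotics remains open.

We end this section with some remarks on the construction and on what it takes from earlier work.
Ma and Yang \cite{ma-yang} improved the lower order term for graphs of girth five by deleting some lines
of a plane and inserting edges between points. Nagy \cite{nagy} recently gained a constant factor in that problem.
He sorts points and slopes into multiplicative cosets, gives certain points $P$ a private line $\ell_P$ through $P$,
and joins $P$ to some of the points of $\ell_P$. We use his private lines and his formula for the slope of a chord
\cite[Lemma 3.1]{nagy}, which is reproved in Lemma \ref{slopes}.
In a graph of girth five the private lines have to be deleted, because they close triangles.
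The new step here is to keep them and to turn these triangles into hyperedges.
A private line then costs one vertex instead of two, since points that are already present do the work of its second copy.

This saving is not free, as some other lines must be deleted. However, removing a proportion $\varepsilon$ of the lines
from the Bollob\'as--Gy\H{o}ri system only multiplies the constant in Result \ref{oldlower} by
$$\frac{1-\varepsilon}{(1-2\varepsilon/3)^{3/2}}=1-\frac{\varepsilon^2}{6}+O(\varepsilon^3),$$
whereas the saving turns out to be linear in $\varepsilon$.

Apart from the prime number theorem for arithmetic progressions, the proofs are self-contained.

\section{A Type of Graph with few Short Cycles}
In this section we define a graph on points and lines of the affine plane over $\gf_q$
and list all of its triangles and quadrilaterals.

Let $q$ be a prime power and let $t\ge2$ be a divisor of $q-1$. Write $C$ for the group of non-zero $t$-th powers in $\gf_q$,
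and fix a non-empty subset $A\subseteq C$ of size $k$. Choose a representative of each of the $t$ cosets of $C$ in $\gf_q^*$,
and let $\gamma(x)$ be the representative of $xC$.

By a \textit{point} we mean a pair $P=(x,y)\in\gf_q^*\times\gf_q$. Its \textit{class} is the coset $xC$.
We call $P$ an \textit{anchor} if $x/\gamma(x)\in A$, and \textit{ordinary} otherwise.
For an anchor $P=(x,y)$, let $\ell_P$ be the line through $P$ with slope $\gamma(x)/x$.

A line $Y=cX+d$ is called \textit{outer} if $c\in\gf_q^*\setminus C$, and \textit{inner} if $c\ne0$ and $c^{-1}\in A$.
No other lines are used. The slope of an inner line is a $t$-th power and the slope of an outer line is not.
Every $\ell_P$ is an inner line.

\bigskip

\begin{lemma}
  \label{slopes}
  With the notation above, the following hold.

  (1) For each inner line $\ell$ and each class, there is exactly one anchor $P$ in that class with $\ell_P=\ell$.

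  (2) Let $P_1\ne P_2$ be anchors and let $Q$ be a point, all three in the same class.
  If $Q$ lies on both $\ell_{P_1}$ and $\ell_{P_2}$, then the line through $P_1$ and $P_2$ has its slope in $C$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the representative of the class in question.

(1) The slope of $\ell$ is $1/a$ for some $a\in A$. An anchor $P=(x,y)$ of the class satisfies $\ell_P=\ell$
exactly when $\gamma/x=1/a$ and $P\in\ell$. So $P$ is the point of $\ell$ with $x=a\gamma$, and this point is an anchor of the class.

(2) Put $P_i=(x_i,y_i)$ and $Q=(u,v)$. The condition $Q\in\ell_{P_i}$ reads
$$y_i=v+\gamma-\frac{\gamma u}{x_i},\qquad i=1,2.$$
Hence $x_1=x_2$ would force $P_1=P_2$. So $x_1\neq x_2$, and subtracting the two equations gives
$$\frac{y_2-y_1}{x_2-x_1}=\frac{\gamma u}{x_1x_2}=\frac{u}{\gamma}\cdot\frac{\gamma}{x_1}\cdot\frac{\gamma}{x_2}.$$
Each factor on the right is a non-zero $t$-th power.
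\end{proof}

\bigskip

The vertices of our graph $G=G(q,t,A)$ are the points, the outer lines and the inner lines. Its edges are of four types.
\begin{itemize}
  \item[(a)] An outer line is joined to every point on it.
  \item[(b)] An inner line is joined to every ordinary point on it.
  \item[(c)] An anchor $P$ is joined to $\ell_P$.
  \item[(d)] An anchor $P$ is joined to every ordinary point of $\ell_P$ in the class of $P$.
\end{itemize}

\bigskip

\begin{theorem}
  \label{cycles}
  Every triangle of $G$ has the form $P,Q,\ell_P$, and every quadrilateral of $G$ has the form $P,Q,\ell_P,Q'$
  in cyclic order, where $P$ is an anchor and $PQ$, $PQ'$ are edges of type {\rm (d)}.
\end{theorem}

\begin{proof}
Three facts are immediate from the definition. No two lines are adjacent.
A point adjacent to a line lies on that line. An edge between two points joins an anchor to an ordinary point of the same class.

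So a triangle consists of a line $\ell$ and an edge $PQ$ of type (d), with $P$ the anchor.
The distinct points $P$ and $Q$ lie on both $\ell$ and $\ell_P$, and therefore $\ell=\ell_P$.

Now consider a quadrilateral. It cannot contain two lines. They would be opposite vertices,
and the other two vertices would be two distinct points on two distinct lines.

Suppose it contains no line. Then it consists of two anchors $P_1,P_2$ and two ordinary points, all in one class.
Both ordinary points lie on $\ell_{P_1}$ and on $\ell_{P_2}$, so these lines coincide.
This contradicts Lemma \ref{slopes}(1).

Thus the quadrilateral is $R,R_1,\ell,R_2$ for a line $\ell$ and three points of the same class.
Assume that $R$ is ordinary. Then $R_1$ and $R_2$ are anchors, and $R$ lies on $\ell_{R_1}$ and $\ell_{R_2}$.
By Lemma \ref{slopes}(2) the slope of $\ell$ is a $t$-th power, so $\ell$ is not an outer line.
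Hence $R_1\ell$ and $R_2\ell$ are both of type (c), that is, $\ell_{R_1}=\ell=\ell_{R_2}$.
This again contradicts Lemma \ref{slopes}(1).

It follows that $R$ is an anchor. Then $R_1$ and $R_2$ lie on both $\ell_R$ and $\ell$, so $\ell=\ell_R$, as claimed.
\end{proof}

\bigskip

\section{A Family of Hypergraphs with no Berge $4$-Cycle}
Let $s\in\{1,2\}$. We now turn $G$ into a $(2s+1)$-uniform hypergraph $\cH_s$.
Replace the vertices $o$ of $G$ by pairwise disjoint sets $[o]$, of size
\begin{center}
  $s$ for a point,\qquad $s+1$ for an outer line,\qquad $1$ for an inner line.
\end{center}
The hyperedges of $\cH_s$ are the sets
\begin{eqnarray*}
  \begin{array}{ll}
    [P]\cup[\ell] & \mbox{for each edge $P\ell$ of type (a)},\\[3pt]
    {}[P]\cup[Q]\cup[\ell_P] & \mbox{for each edge $PQ$ of type (d), where $P$ is the anchor.}
  \end{array}
\end{eqnarray*}

\bigskip

\begin{theorem}
  \label{family}
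  For $s\in\{1,2\}$ the hypergraph $\cH_s$ has no Berge $4$-cycle. If $k=\beta(q-1)$, then its numbers of vertices and hyperedges are
  $$N=\Big(2s+1-\frac{s+1}{t}+\beta\Big)q(q-1),\qquad M=\Big(1-\frac1t+\beta-t\beta^2\Big)q(q-1)^2.$$
\end{theorem}

\begin{proof}
If a hyperedge meets $[o]$ and $[o']$ with $o\ne o'$, then $oo'$ is an edge of $G$.
Call the edges of type (c) \textit{thick} and all other edges \textit{thin}.
For a thin edge $oo'$ there is exactly one hyperedge meeting both $[o]$ and $[o']$,
and we say that $oo'$ \textit{determines} it. This is clear for types (a) and (d).
For an edge $Q\ell$ of type (b) it follows from Lemma \ref{slopes}(1), applied to $\ell$ and the class of $Q$.
Note that if $PQ$ is of type (d), with $P$ the anchor, then $PQ$ and $Q\ell_P$ determine the same hyperedge.

Suppose that $v_1,\dots,v_4$ and $h_1,\dots,h_4$ form a Berge $4$-cycle, and let $v_i\in[o_i]$.
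For each $i$, either $o_i=o_{i+1}$ or $o_io_{i+1}$ is an edge of $G$. As the $h_i$ are distinct,
the closed walk $o_1,o_2,o_3,o_4,o_1$ has two properties.
\begin{itemize}
  \item[(i)] It traverses no thin edge twice.
  \item[(ii)] It does not traverse both an edge $PQ$ of type (d) and the edge $Q\ell_P$.
\end{itemize}
By (ii) and Theorem \ref{cycles}, the walk traverses neither a triangle nor a quadrilateral of $G$.
So the $o_i$ are not all distinct. They are not all equal either, since $|[o]|\le3$ for every $o$.

Assume they take two values. The edge between these is traversed at least twice, so it is thick by (i).
But then $v_1,\dots,v_4$ lie in a set $[P]\cup[\ell_P]$, which has only $s+1\le3$ elements.

Assume they take three values. As no triangle is traversed, the two equal terms are opposite, say $o_1=o_3$.
The distinct edges $o_1o_2$ and $o_1o_4$ are each traversed twice, so both are thick.
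An anchor is on only one thick edge, so $o_1$ is an inner line.
This is impossible, because $[o_1]$ contains the two vertices $v_1$ and $v_3$.
Hence there is no Berge $4$-cycle.

It remains to count. There are $q(q-1)$ points, $(1-1/t)q(q-1)$ outer lines and $qk$ inner lines, which gives $N$.
Each of these lines contains $q-1$ points, one for each $x\in\gf_q^*$, and $tk$ of them are anchors.
The outer lines therefore contribute $(1-1/t)q(q-1)^2$ hyperedges.
The other hyperedges correspond bijectively to the edges of type (b), and there are $qk(q-1-tk)$ of those.
Adding the two numbers gives $M$.
\end{proof}

\bigskip

We now choose the parameters.

\bigskip

\begin{corollary}
  \label{lower}
  As $n\rightarrow\infty$,
  $$\ex_3(n,\BC_4)\ge\Big(\frac{51}{41^{3/2}}-o(1)\Big)n^{3/2},\qquad
    \ex_5(n,\BC_4)\ge\Big(\frac{74\sqrt3}{127^{3/2}}-o(1)\Big)n^{3/2}.$$
  The first constant is larger than $3^{-3/2}$ and the second is larger than $5^{-3/2}$.
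\end{corollary}

\begin{proof}
For the first bound take $s=1$, $t=4$, $\beta=1/16$ and $q\equiv1\bmod16$. Theorem \ref{family} gives
$$N=\frac{41}{16}\,q(q-1),\qquad M=\frac{51}{64}\,q(q-1)^2=\frac{51}{41^{3/2}}\sqrt{1-\frac1q}\;N^{3/2}.$$
For the second take $s=2$, $t=9$, $\beta=1/27$ and $q\equiv1\bmod27$. Then
$$N=\frac{127}{27}\,q(q-1),\qquad M=\frac{74}{81}\,q(q-1)^2=\frac{74\sqrt3}{127^{3/2}}\sqrt{1-\frac1q}\;N^{3/2}.$$
In both cases $k=\beta(q-1)$ is an integer not exceeding $|C|$, so a set $A$ of this size exists.

Given $n$, let $q$ be the largest prime in the required residue class for which $N\le n$.
By the prime number theorem for arithmetic progressions \cite{davenport}, the ratio of consecutive primes in that class tends to $1$.
Hence $N=(1-o(1))n$, and we add $n-N$ isolated vertices.

The last claim follows from
$$3^3\cdot51^2=70227>68921=41^3,\qquad 5^3\cdot3\cdot74^2=2053500>2048383=127^3.\qedhere$$
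\end{proof}

\bigskip

In uniformity four, the natural blow-up triples the lines of a plane and deletes a third of them.
It has $(\frac{2}{9\sqrt3}+o(1))n^{3/2}$ hyperedges. We have not been able to improve it, but we expect that this is possible.

\bigskip

\begin{conjecture}
  $\displaystyle\liminf_{n\rightarrow\infty}\ \ex_4(n,\BC_4)/n^{3/2}>\frac{2}{9\sqrt3}$.
\end{conjecture}

\bigskip

\begin{remark}
The obvious analogue of $\cH_1$ would use one copy of each point, three of each outer line and two of each inner line.
It fails because the two copies of an inner line $\ell$, together with two anchors $P$ having $\ell_P=\ell$,
are the vertices of a Berge $4$-cycle.
\end{remark}

\bigskip

\section{An Upper Bound for Triple Systems}
From now on $\cH$ is a triple system with no Berge $4$-cycle, with vertex set $V$ of size $n$ and with $m$ triples.
We write $abc$ for $\{a,b,c\}$. As in \cite{egmst}, we count paths of length two among the pairs covered by $\cH$.
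The gain over Result \ref{oldupper} comes from making the count twice, once on $V$ and once on a subset chosen according to the degrees.

The first lemma rests on the local structure of such systems, which was described in \cite{egmst}. We include a direct proof.

\bigskip

\begin{lemma}
  \label{assign}
  We can assign to each triple of $\cH$ two of the pairs it contains, in such a way that no pair is assigned to two triples.
\end{lemma}

\begin{proof}
We use induction on $m$. Call a pair \textit{shared} if it lies in at least two triples.
If some triple contains two pairs which are not shared, we assign these to it and delete the triple.
So we may assume that every triple contains at least two shared pairs.

Take a triple $abc$ in which $ab$ and $ac$ are shared. There are triples $abx$ and $acy$ with $x,y\notin\{a,b,c\}$.
Suppose $x\ne y$. One of the pairs $ax$, $bx$ is shared, so it lies in a triple $h\ne abx$.
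Since $x\in h$, the triple $h$ is different from $abc$ and $acy$.
Then $a,x,b,c$ is a Berge $4$-cycle. Indeed, $ax$ and $xb$ are covered by $h$ and $abx$ in some order,
$bc$ is covered by $abc$, and $ca$ is covered by $acy$. This is impossible, so $x=y$.

We have found the triples $abc$, $abx$ and $acx$. No further triple contains two of $a,b,c,x$.
By the symmetry in $b,c,x$ it is enough to check the pairs $ab$ and $bc$.
A further triple through $ab$ would close the path $a,x,c,b$, whose pairs lie in $abx$, $acx$, $abc$.
A further triple through $bc$ would close the path $b,x,a,c$, whose pairs lie in $abx$, $acx$, $abc$ as well.

We now assign $ab,bc$ to $abc$, assign $ac,cx$ to $acx$, and assign $ax,xb$ to $abx$.
Deleting these three triples completes the induction.
\end{proof}

\bigskip

Fix such an assignment and let $\Gamma$ be the graph formed by the $2m$ assigned pairs.
The two pairs of a triple form a path of length two, which we call a \textit{cherry}.
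We direct both of its edges away from its centre. The cherries partition the edges of $\Gamma$,
and different cherries come from different triples. Hence
\begin{equation}
  \label{cherry}
  \mbox{every quadrilateral of $\Gamma$ contains both edges of some cherry.}
\end{equation}
For $W\subseteq V$ and $v\in V$, let $d_W^+(v)$ and $d_W^-(v)$ be the numbers of out-neighbours and in-neighbours of $v$ in $W$.
We omit the subscript when $W=V$. Finally, put
$$\phi(a,b)=(a+b)^2-\frac{b^2}{2}.$$

\bigskip

\begin{lemma}
  \label{paths}
  For every $W\subseteq V$,
  $$\sum_{v\in V}\phi\big(d_W^+(v),d_W^-(v)\big)\ \le\ |W|^2+10m.$$
\end{lemma}

\begin{proof}
For distinct vertices $x,y$, let $B(x,y)$ be the set of centres of the cherries with ends $x$ and $y$.
Let $R(x,y)$ be the set of all other common neighbours of $x$ and $y$ in $\Gamma$.
The sum of $|B(x,y)|$ over unordered pairs is $m$.

Let $u\ne v$ belong to $R(x,y)$. By (\ref{cherry}) the quadrilateral $x,u,y,v$ contains a cherry,
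and its centre is neither $u$ nor $v$. So
\begin{equation}
  \label{centre}
  x\in B(u,v)\quad\mbox{or}\quad y\in B(u,v).
\end{equation}
This implies $|R(x,y)|\le2$. For if $R(x,y)$ had three elements, then two of the three pairs among them
would be the ends of cherries with the same centre, and these cherries would share an edge.

Let $T$ be the number of ordered pairs $(x,y)$ of distinct vertices of $W$ with $|R(x,y)|=2$.
If $R(x,y)=\{u,v\}$, then by (\ref{centre}) one of $x,y$ is in $B(u,v)$, and the other is in $B(u,v)\cup R(u,v)$.
Summing over unordered pairs $\{u,v\}$ and using $|R(u,v)|\le 2$, we obtain
$$T\le\sum_{\{u,v\}}\Big(|B(u,v)\cap W|^2+4|B(u,v)|\Big)=\sum_{\{u,v\}}|B(u,v)\cap W|^2+4m.$$
Every edge directed into $u$ lies in exactly one cherry, so $d_W^-(u)=\sum_{v\ne u}|B(u,v)\cap W|$. Therefore
$$T\le\frac12\sum_{u\in V}d_W^-(u)^2+4m.$$

Now put $d_W=d_W^++d_W^-$ and count the ordered paths of length two in $\Gamma$ with both ends in $W$. This gives
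$$\sum_{v\in V}d_W(v)\big(d_W(v)-1\big)=\sum_{\substack{x,y\in W\\ x\ne y}}\big(|B(x,y)|+|R(x,y)|\big)\le 2m+|W|^2+T.$$
Since $\sum_v d_W(v)\le4m$, the lemma follows.
\end{proof}

\bigskip

\begin{remark}
We have $\phi(a,b)\ge(a+b/\sqrt2)^2$ for $a,b\ge0$. With this, the case $W=V$ of Lemma \ref{paths} and the Cauchy--Schwarz inequality
already give Result \ref{oldupper}. Equality would require $ab=0$, so that each vertex is only a centre or only an end of cherries.
In that situation a second choice of $W$ gives a much smaller bound. The next proof combines the two choices.
\end{remark}

\bigskip

\begin{theorem}
  \label{upper}
  For all sufficiently large $n$ we have $\ex_3(n,\BC_4)\le0.279\,n^{3/2}$.
\end{theorem}

\begin{proof}
Since $\phi(a,b)\ge(a+b)^2/2$ and the degrees of $\Gamma$ add up to $4m$, Lemma \ref{paths} with $W=V$ gives
$8m^2/n\le n^2+10m$. So $m=O(n^{3/2})$.

We need three linear bounds for $\sqrt\phi$. For $a,b\ge0$,
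\begin{equation}
  \label{linear}
  \sqrt{\phi(a,b)}\ \ge\
  \begin{cases}
    a+0.7\,b & \mbox{always},\\
    a+0.87\,b & \mbox{if } a\ge b,\\
    1.17\,a+0.7\,b & \mbox{if } a\le b.
  \end{cases}
\end{equation}
Indeed, subtracting the squares of the right hand sides from $\phi(a,b)$ leaves
$$0.6\,ab+0.01\,b^2,\qquad 0.26\,ab-0.2569\,b^2,\qquad 0.362\,ab+0.01\,b^2-0.3689\,a^2,$$
and each of these is non-negative in the stated range.

Let $U=\{v\in V: d^+(v)\ge d^-(v)\}$ and $W=V\setminus U$, and write $|W|=gn$.
For $X,Y\in\{U,W\}$ let $m_{XY}$ be the number of edges directed from $X$ to $Y$. These four numbers add up to $2m$. Put
$$\psi(v)=\sqrt{\phi\big(d^+(v),d^-(v)\big)},\qquad \psi_W(v)=\sqrt{\phi\big(d_W^+(v),d_W^-(v)\big)}.$$
We apply the second and third cases of (\ref{linear}) to $\psi$, and the first case to $\psi_W$. This yields
\begin{eqnarray*}
  \sum_{v\in U}\psi(v)&\ge&1.87\,m_{UU}+m_{UW}+0.87\,m_{WU},\\
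  \sum_{v\in W}\psi(v)&\ge&0.7\,m_{UW}+1.17\,m_{WU}+1.87\,m_{WW},\\
  \sum_{v\in U}\psi_W(v)&\ge&m_{UW}+0.7\,m_{WU},\\
  \sum_{v\in W}\psi_W(v)&\ge&1.7\,m_{WW}.
\end{eqnarray*}
Multiply these by $0.535$, $0.45$, $0.15$ and $0.094$ respectively, and add.
The coefficients of $m_{UU}$, $m_{UW}$, $m_{WU}$ and $m_{WW}$ become $1.00045$, $1$, $1.09695$ and $1.0013$.
So the sum of the right hand sides is at least $2m$.

For the left hand sides we use the Cauchy--Schwarz inequality together with Lemma \ref{paths}, once for $V$ and once for $W$. We get
\begin{eqnarray*}
  2m&\le&\sqrt{0.535^2|U|+0.45^2|W|}\,\sqrt{n^2+10m}\\
    &&+\ \sqrt{0.15^2|U|+0.094^2|W|}\,\sqrt{g^2n^2+10m}\\
    &\le&f(g)\,n^{3/2}+O(n^{5/4}),
\end{eqnarray*}
where
$$f(g)=\sqrt{0.286225-0.083725\,g}+g\sqrt{0.0225-0.013664\,g}.$$
We bound the first root by $\sqrt z\le z+\frac14$ and the second by $\sqrt z\le4z+\frac1{16}$. For $0\le g\le1$ this gives
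$$f(g)\le0.536225+0.068775\,g-0.054656\,g^2\le0.536225+\frac{0.068775^2}{4\cdot0.054656}<0.5579.$$
Hence $2m\le0.558\,n^{3/2}$ when $n$ is large, which proves the theorem.
\end{proof}

\bigskip

\section{Conclusions}
We studied triple systems with no Berge $4$-cycle and proved that
$$0.1942<\frac{51}{41^{3/2}}\le\liminf_{n\rightarrow\infty}\frac{\ex_3(n,\BC_4)}{n^{3/2}}
\le\limsup_{n\rightarrow\infty}\frac{\ex_3(n,\BC_4)}{n^{3/2}}\le0.279.$$
The lower bound shows that doubling the lines of a projective plane is not asymptotically optimal for the Berge $4$-cycle,
although it gives the right constant for the Berge $5$-cycle.
The same graph improves the blow-up construction in uniformity five, and we conjecture that an improvement exists in uniformity four.
We do not know whether $\ex_3(n,\BC_4)/n^{3/2}$ converges, and we have no reason to think that either of our bounds is sharp.

\end{document}
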